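\documentclass[twocolumn,amsmath,amssymb,pra,a4paper]{revtex4}

\newcommand{\Ev}{\mathcal{E}}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ve}{\varepsilon}

\begin{document}
\title{Dynamical phase interferometry of cold atoms with a lattice-independent scale factor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the dynamical phase of Bloch oscillations can be read by an interferometer whose Hamiltonian is time independent and whose scale factor involves neither the lattice potential nor the velocity of the atoms. The splitter and the mirror are two harmonics of a weak grating tilted with respect to a forced one-dimensional lattice. Starting from the full Schr\"odinger equation, we prove that for every lattice with an open first gap the grating can be chosen so that, for weak forces, the undiffracted fraction after four Bloch periods is arbitrarily close to $0.985\cos^2[(\phi+\Phi_0)/2]$. Here $\phi$ is twice the transverse recoil frequency times the Bloch period, and $\Phi_0$ is a bounded light shift. If $\ve$ is the potential drop per site divided by the band width, the number of visible fringes is of order $\ve^{-1}$, compared with $\ve^{-1/2}$ in the tunnel-barrier interferometer of London and Gat. The tolerated variation of the lattice depth is independent of $\ve$, whereas it shrinks as $\ve^{1/2}$ in magic band structures. The atoms may fill the Brillouin zone incoherently.
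\end{abstract}

\maketitle

\section{Introduction}
A constant force $F$ drives the quasi-momentum of a particle in a lattice of spacing $a$ through the Brillouin zone at a uniform rate. The motion repeats after the Bloch period $T_B=2\pi\hbar/(Fa)$, which is the same for every lattice potential and every initial condition. Cold atoms display these oscillations clearly \cite{bendahan}, and timing many of them is an established way to measure gravity \cite{ferrari,poli}.

London and Gat \cite{lg} proposed to measure instead the dynamical phase accumulated during the motion. This phase is of order $\ve^{-1}$ per oscillation, where $\ve=Fa/U$ and $U$ is the band width. They split a wave packet on a tunnel barrier tilted by an angle $\alpha$ and found Mach-Zehnder fringes as a function of $\alpha$. Their device uses only a small part of the available phase. The arms stop overlapping when $\alpha$ exceeds $\ve^{1/2}$, which leaves $O(\ve^{-1/2})$ visible fringes, and this number is reached with a pure wave packet of momentum width $\ve^{1/2}$. The fringes give the ratio of $F$ to the transverse velocity, which has to be measured separately. The barrier must also be switched off in mid-flight if the full fringe amplitude is to be kept.

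Here we remove these limitations. We replace the barrier by a weak static grating with two harmonics and wave vector $k(\cos\alpha,\sin\alpha)$, the lattice and the force being along $x$. The atoms start in the lowest band, in diffraction order $0$, and the force sweeps them through Bragg resonances. Once per Bloch period the first harmonic transfers part of the wave between orders $0$ and $1$. Once per period the second harmonic exchanges orders $1$ and $-1$. A diffracted atom therefore spends one full period in each of the orders $\pm1$ before it can return to order $0$. The band energy has the same average in all orders, and the Doppler terms of orders $\pm1$ cancel. The phase relative to the undiffracted wave is
\begin{equation}\label{eq:phi}
\phi=\frac{\hbar k^2\sin^2\alpha}{m}\,T_B=\frac{2\pi\hbar^2k^2\sin^2\alpha}{mFa},
\end{equation}
where $m$ is the atomic mass.

The obstacle to this picture is that a periodic dispersion meets each resonance at least twice per period. The extra encounters open loops whose phases do depend on the lattice. We show that they can always be turned off by giving the grating a suitable static profile.

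The main result is as follows. Take any smooth lattice potential with an open first gap, and any tolerance $\xi>0$. There is a grating, with amplitude proportional to $\sqrt\ve$, such that for all sufficiently small $\ve$ the fraction $P$ of atoms in order $0$ after four Bloch periods obeys
\begin{equation}\label{eq:main}
\Bigl|P-P_0\cos^2\frac{\phi+\Phi_0}{2}\Bigr|<\xi,\qquad P_0=0.9847\ldots
\end{equation}
The bound holds uniformly when the lattice potential, the tilt angle, the force and the transverse momenta of the atoms deviate from their design values by relative amounts up to $\delta$. Both $\delta>0$ and the constant $\Phi_0$ are \emph{independent of} $\ve$. The initial state may be any pure or mixed state of the lowest band, of any spatial size, whose quasi-momentum has a probability density bounded independently of $\ve$. A scan of $\alpha$ or $F$ thus shows of order $\ve^{-1}$ fringes of nearly unit visibility. For a scan of $F$ this order is the best possible in a fixed number of Bloch periods.

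Dynamical phases of order $\ve^{-1}$ have been accessed before by interference between two bands, with Landau-Zener transitions as splitters \cite{breid,kling,zenesini}. The phase is then $\ve^{-1}$ times an area enclosed by the bands, so the lattice depth must be controlled to within $O(\ve)$. The closest work is that of Chai \emph{et al.} \cite{chai}. Building on the magic depths of Ref.~\cite{mcalpine}, they realized loops between excited bands of a modulated lattice for which the first derivative of the phase with respect to the depth vanishes. This relaxes the tolerance to $O(\ve^{1/2})$. They note that simple loops involving the lowest band have no such point, and they suggest higher-order cancellations as a next step. In Eq.~(\ref{eq:phi}) the term of order $\ve^{-1}$ is independent of the whole lattice potential, and the atoms stay in the lowest band.

Line centers that do not depend on the lattice depth are also obtained in Wannier-Stark spectroscopy \cite{ivanov,poli,beaufils,pelle} and by timing the revival of atoms released from a single site \cite{nalecz}. Those methods compare $T_B$ with an external clock, while here the Bloch oscillation itself times the splitters. The use of a second difference of kinetic energies to cancel the Doppler phase is borrowed from Ramsey-Bord\'e recoil interferometry \cite{borde,weiss}. Our estimates use the standard techniques of adiabatic decoupling \cite{pst} and of matching across narrow avoided crossings \cite{hagedorn,san}.

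Section~\ref{sec:bo} treats the propagation of the diffraction orders between resonances. Section~\ref{sec:split} treats the resonances and constructs the grating profile. The two are combined in Sec.~\ref{sec:int} to prove Eq.~(\ref{eq:main}). Section~\ref{sec:cc} discusses force measurement, the upper bound on the number of fringes, and the limits of the analysis.

\section{Bloch oscillations of the diffraction orders}\label{sec:bo}
We consider noninteracting atoms and set $\hbar=a=U=1$, where $U$ is the width of the lowest band of the design lattice. Time is measured by a variable $s$ that advances by $2\pi$ per Bloch period. The Schr\"odinger equation is then $i\ve\partial_s\psi=H\psi$, with
\begin{align}\label{eq:H}
H={}&\frac{p_x^2+p_y^2}{2m}+V(x)-\ve x\nonumber\\
&+\sqrt\ve\sum_{j=1,2}\bigl(f_j(x)e^{ij(\chi x+Ky)}+\text{c.c.}\bigr).
\end{align}
Here $(\chi,K)=k(\cos\alpha,\sin\alpha)$. The lattice potential $V$ is real and smooth, the profiles $f_j$ are trigonometric polynomials, and all three have period one. The grating is thus a finite sum of standing waves.

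Let $E(q)$ be the lowest band of $p_x^2/2m+V$, and let $\Delta>0$ be the gap above it. We use the standard facts \cite{kohn,rs} that $E$ is analytic, even, $2\pi$-periodic and strictly increasing on $[0,\pi]$, and that its normalized Bloch functions $\psi_q=e^{iqx}u_q(x)$ can be chosen smooth and periodic in $q$.

The grating changes the momentum by multiples of $(\chi,K)$. An atom with initial quasi-momentum $\theta$ and transverse momentum $p$ therefore has a wave function
\begin{equation}
\psi=\sum_n e^{i(\sigma+n\chi)x+i(p+nK)y}w_n(x,\sigma),\quad\sigma=\theta+s,
\end{equation}
with $w_n$ periodic in $x$. The vector $w=(w_n)$ obeys
\begin{equation}\label{eq:fiber}
i\ve w'=\bigl(h_0(\sigma)+\sqrt\ve\,W\bigr)w,
\end{equation}
where a prime denotes $\partial_\sigma$ and
\begin{align}
(h_0w)_n&=\Bigl[\frac{(-i\partial_x+\sigma+n\chi)^2+(p+nK)^2}{2m}+V\Bigr]w_n,\nonumber\\
(Ww)_n&=\sum_{j=1,2}(f_jw_{n-j}+f_j^*w_{n+j}).
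\end{align}
The operator $W$ is bounded. The lowest-band eigenstate $\ket n$ of $h_0$ in order $n$ has $w_n=u_{\sigma+n\chi}$ and energy
\begin{equation}
\Ev_n(\sigma)=E(\sigma+n\chi)+\frac{(p+nK)^2}{2m}.
\end{equation}
Since $E$ is periodic,
\begin{equation}\label{eq:identity}
\int_0^{2\pi}(\Ev_1+\Ev_{-1}-2\Ev_0)\,d\sigma=2\pi\rho,\qquad\rho=\frac{K^2}{m},
\end{equation}
for all $V$, $p$ and $\chi$. The task is to make the interferometer read this integral and no other.

We first choose the wave vector. At the design momentum $p_0=-K/4$,
\begin{align}\label{eq:diff}
\Ev_n-\Ev_l={}&E(\sigma+n\chi)-E(\sigma+l\chi)\nonumber\\
&+\tfrac14(n-l)(2n+2l-1)\rho.
\end{align}
Let $A_j=\max_q|E(q+j\chi)-E(q)|$, so that $A_j\le jA_1$. Because $E$ is even, the difference $E(q+j\chi)-E(q)$ takes every value in $[-A_j,A_j]$. We require that $4\chi$ not be a multiple of $2\pi$, and that
\begin{equation}\label{eq:cond}
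\tfrac43A_1<\rho<\min\bigl(2A_2,\tfrac43\Delta\bigr).
\end{equation}

These conditions can be met in every lattice, because $A_1\to0$ and $A_2/A_1\to2$ as $\chi\to0$. If $\Delta\ge U$ one can take $\chi=2\pi/3$. Then $A_2=A_1<U$, and monotonicity gives $U\le[E(\pi)-E(\pi/3)]+[E(2\pi/3)-E(0)]\le2A_1$. In this case Eq.~(\ref{eq:cond}) is satisfied with $\rho>2U/3$.

Condition (\ref{eq:cond}) fixes the crossings of the levels $\Ev_l$, $l=0,\pm1$. The higher bands, in all orders, lie above these levels by at least $\Delta-3\rho/4>0$. For $n\ne l$ the first line of Eq.~(\ref{eq:diff}) is smaller than $3|n-l|\rho/4$ in modulus, so $\Ev_n=\Ev_l$ is possible only if $n+l$ is $0$ or $1$. This leaves the pairs $(0,1)$, $(-1,1)$ and $(-1,2)$. The first two do cross, since $\rho/4<A_1$ and $\rho/2<A_2$. They never cross simultaneously, since $\Ev_0\ne\Ev_{-1}$.

A periodic analytic function has finitely many critical values. After excluding finitely many values of $\rho$, all crossings of the three pairs are therefore transversal and finite in number per period. This level scheme persists under small changes of $p$, $\chi$, $K$ and $V$, the last in the supremum norm. All estimates below are uniform in a fixed small neighborhood of the design parameters, for a bounded number of periods.

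We next reduce Eq.~(\ref{eq:fiber}) to three amplitudes. Let $B$ be the isometry with columns $\ket0,\ket1,\ket{-1}$, let $e_n$ be the corresponding unit vectors of $\mathbb C^3$, and put
\begin{gather}
D=\text{diag}(\Ev_0,\Ev_1,\Ev_{-1}),\qquad G=B^\dagger WB,\nonumber\\
R_n=(\Ev_n-h_0)^{-1}(1-BB^\dagger).
\end{gather}
The diagonal of $G$ vanishes. Define
\begin{align}
B_1e_n&=R_nW\ket n,\qquad L=B^\dagger WB_1-iB^\dagger B',\nonumber\\
B_2e_n&=R_n(WB_1-B_1G-iB')e_n.
\end{align}
The only singularity of the $R_n$ is the term $\ket2\bra2/(\Ev_{-1}-\Ev_2)$ in $R_{-1}$. It does not enter $B_1$ or $L$, because $W$ changes the order by at most two. In $B_2$ we add $i\sqrt\ve$ to this denominator.

Set $B_\ve=B+\sqrt\ve B_1+\ve B_2$ and $h_3=D+\sqrt\ve G+\ve L$, and consider the residual
\begin{equation}
i\ve B_\ve'+B_\ve h_3-(h_0+\sqrt\ve W)B_\ve.
\end{equation}
Its terms of order $1$, $\sqrt\ve$ and $\ve$ cancel by construction, except for the effect of the shifted denominator. The other terms are
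\begin{equation}
\ve^{3/2}(iB_1'+B_2G+B_1L-WB_2)+\ve^2(iB_2'+B_2L).
\end{equation}
Both contributions have norm at most $C\ve^{3/2}/(|\Ev_2-\Ev_{-1}|+\sqrt\ve)$. By Duhamel's formula, the error in $w$ is bounded by a constant times $\ve^{-1}$ times the integral of this norm. Since also $B_\ve-B=O(\sqrt\ve)$, an atom that starts in $\ket0$ has
\begin{equation}\label{eq:three}
w=Bc+O(\sqrt\ve\,|\ln\ve|),\qquad i\ve c'=h_3c.
\end{equation}
The matrix $h_3$ is periodic in $\sigma$. Its anti-Hermitian part is $O(\ve)$, so its propagator is bounded.

From now on a crossing means a crossing of $\Ev_1$ with $\Ev_0$ or $\Ev_{-1}$. Let $d(\sigma)$ be the distance to the nearest one, and consider an interval on which $d\ge\tau$, with $\sqrt\ve\ll\tau\ll1$. Let $X$ and $Y$ be the off-diagonal matrices
\begin{equation}
X_{ln}=\frac{G_{ln}}{\Ev_n-\Ev_l},\qquad Y_{ln}=\frac{(L+GX)_{ln}}{\Ev_n-\Ev_l},
\end{equation}
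and let $\Gamma$ be the diagonal part of $L+GX$. If $i\ve b'=(D+\ve\Gamma)b$, then $c=(1+\sqrt\ve X+\ve Y)b$ solves Eq.~(\ref{eq:three}) with residual
\begin{equation}
\bigl[\ve^{3/2}(iX'+X\Gamma-GY-LX)+\ve^2(iY'+Y\Gamma-LY)\bigr]b.
\end{equation}
We have $X,\Gamma=O(d^{-1})$, $X',Y=O(d^{-2})$ and $Y'=O(d^{-3})$. The integrated error and the endpoint corrections are therefore $O(\sqrt\ve/\tau)$. To this accuracy the propagator between crossings is diagonal, with entries
\begin{equation}\label{eq:outer}
\exp\Bigl[-i\int\Bigl(\frac{\Ev_n}{\ve}+S_n-\mathcal A(\sigma+n\chi)\Bigr)d\sigma\Bigr].
\end{equation}
Here we wrote $\Gamma_{nn}=S_n-\mathcal A(\sigma+n\chi)$, where $\mathcal A(q)=i\langle u_q|\partial_qu_q\rangle$ is the Berry connection and
\begin{equation}\label{eq:shift}
S_n=\sum_{\nu\ne n}\frac{|\bra\nu W\ket n|^2}{\Ev_n-\Ev_\nu}.
\end{equation}
The sum runs over all other eigenstates of $h_0$, so $\ve S_n$ is the second-order light shift of level $n$. It has at most simple poles, located at the crossings.

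\section{Wave splitting off a static grating}\label{sec:split}
Suppose that $\Ev_1$ crosses $\Ev_l$ at $\sigma_c$, where $l=0$ or $-1$. Define
\begin{equation}
\beta=(\Ev_1-\Ev_l)'(\sigma_c),\quad g=G_{1l}(\sigma_c),\quad\Lambda=\frac{|g|^2}{|\beta|}.
\end{equation}
On the interval $|\sigma-\sigma_c|\le\tau$ the third level stays a finite distance away. The entries of $X$ that involve it form a smooth bounded matrix $\tilde X$. The substitution $c=(1+\sqrt\ve\tilde X)b$ removes the coupling to this level up to terms $O(\ve)$ in the Hamiltonian, and dropping such terms changes the propagator by $O(\tau)$.

We then remove the phase generated by $\Ev_l$ from the resonant pair, linearize $\Ev_1-\Ev_l$, and freeze $G_{1l}$ at $\sigma_c$. The last two steps cost $O(\tau^3/\ve)$ and $O(\tau^2/\sqrt\ve)$. In the variable $z=(\sigma-\sigma_c)/\sqrt\ve$ the pair now obeys the Landau-Zener equation
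\begin{equation}
i\partial_zb=\begin{pmatrix}0&g^*\\g&\beta z\end{pmatrix}b.
\end{equation}
We use the known asymptotics of its solution in parabolic cylinder functions \cite{zener,vg}. The propagator from $-Z$ to $Z$ is
\begin{equation}\label{eq:lz}
\begin{pmatrix}t&-r^*\\r&t\end{pmatrix}+O(Z^{-1}),\quad t=e^{-\pi\Lambda},\quad|r|^2=1-t^2,
\end{equation}
uniformly for bounded $g$ and for $|\beta|$ bounded away from zero. The amplitude $t$ is real because the interval is symmetric. The phase of $r$ will not be needed.

Here $Z=\tau/\sqrt\ve$. We choose $\tau=\ve^{3/8}$, which makes all the errors above, and that of Eq.~(\ref{eq:outer}), $O(\ve^{1/8})$. Also, $\ve^{-1}\int(\Ev_1-\Ev_l)\,d\sigma=O(\tau^3/\ve)$ over the interval. Up to $O(\ve^{1/8})$, a crossing thus acts as the $SU(2)$ block (\ref{eq:lz}) multiplied by $\exp(-i\ve^{-1}\int D\,d\sigma)$.

It remains to control the exponents $\Lambda$. We claim that the profiles $f_j$ can give the couplings $g$ \emph{any prescribed values at all crossings of a period}.

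The pair $(0,1)$ is coupled only by $f_1$ and the pair $(-1,1)$ only by $f_2$, so we treat them separately. Write $f=f_j$ and $\kappa=j\chi$. The crossings occur at quasi-momenta $q_1,\dots,q_M$, distinct modulo $2\pi$, at which $E(q_i+\kappa)-E(q_i)$ has one and the same value. The couplings are
\begin{equation}
g_i=\int_0^1f\,e^{i\kappa x}\,\eta_i\,dx,\qquad\eta_i=\psi_{q_i+\kappa}^*\psi_{q_i}.
\end{equation}
If the $\eta_i$ are linearly independent, the matrix of Fourier coefficients of the functions $e^{i\kappa x}\eta_i$ has rank $M$. A trigonometric polynomial $f$ with $M$ terms then realizes any values $g_1,\dots,g_M$.

To prove independence we use the classical fourth-order equation for a product of solutions \cite{watson}. Subscripts $x$ denote derivatives. Let $\varphi_{xx}=(Q-\lambda_1)\varphi$ and $\psi_{xx}=(Q-\lambda_2)\psi$, with $Q=2mV$. Put $\eta=\varphi\psi$, $\Sigma=\lambda_1+\lambda_2$ and $J=\varphi_x\psi-\varphi\psi_x$. Direct differentiation gives
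\begin{align}
J_x&=(\lambda_2-\lambda_1)\eta,\nonumber\\
\eta_{xxx}&=(4Q-2\Sigma)\eta_x+2Q_x\eta+(\lambda_1-\lambda_2)J.
\end{align}
Differentiating once more,
\begin{equation}\label{eq:ode}
\eta_{xxxx}-(4Q\eta_x+2Q_x\eta)_x+(\lambda_1-\lambda_2)^2\eta=-2\Sigma\,\eta_{xx}.
\end{equation}
For $\eta_i$ we have $\lambda_1=2mE(q_i+\kappa)$ and $\lambda_2=2mE(q_i)$. By the resonance condition, the operator $\mathcal L$ on the left of Eq.~(\ref{eq:ode}) is the same for all $i$.

All the $\eta_i$ are nonzero and satisfy $\eta(x+1)=e^{-i\kappa}\eta(x)$. On smooth functions with this property $\partial_x^2$ is invertible, since $\kappa$ is not a multiple of $2\pi$. Hence the $\eta_i$ are eigenfunctions of the single operator $\partial_x^{-2}\mathcal L$, with eigenvalues $-2\Sigma_i$.

Suppose that $\Sigma_i=\Sigma_{i'}$ for $i\ne i'$. Then $E(q_i)=E(q_{i'})$ and $E(q_i+\kappa)=E(q_{i'}+\kappa)$. Since $E$ is even and strictly monotone on $[0,\pi]$, this forces $q_{i'}\equiv-q_i$ and $q_{i'}+\kappa\equiv-q_i-\kappa$ modulo $2\pi$. Therefore $2\kappa\equiv0$, which we have excluded. The eigenvalues are distinct, so the $\eta_i$ are independent and the claim follows.

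We now designate one $(0,1)$ crossing per period as the splitter, with exponent $\Lambda_s$, and one $(-1,1)$ crossing as the mirror, with exponent $\Lambda_m$. We call all the others idle. In operator norm, the block (\ref{eq:lz}) differs from the identity by $\sqrt{2(1-t)}\le\sqrt{2\pi\Lambda}$. It differs from an off-diagonal $SU(2)$ matrix by $\sqrt{2(1-|r|)}\le\sqrt2\,t$. The total defect per period of the mirror and the idle crossings is therefore at most
\begin{equation}\label{eq:defect}
\zeta=\sqrt2\,e^{-\pi\Lambda_m}+\sum_{\text{idle}}\sqrt{2\pi\Lambda}.
\end{equation}
By the claim, $\Lambda_s$ can be chosen freely while $\zeta$ is made as small as we wish. Neither quantity depends on $\ve$.

\section{Angle interferometry}\label{sec:int}
We first calculate the output for an atom with definite $\theta$ and $p$, and then average over a cloud.

\subsection{Interferometry of a single momentum component}
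Replace the idle blocks by the identity and the mirror block by its off-diagonal approximation. Multiply the factors (\ref{eq:outer}) and (\ref{eq:lz}) over one period, starting just before the splitter. In the basis $(0,1,-1)$ the result has the form
\begin{equation}\label{eq:M}
\mathcal M=e^{-i\gamma_0}\begin{pmatrix}t&-r^*&0\\0&0&\mu_1\\\mu_2r&\mu_2t&0\end{pmatrix},
\end{equation}
where $|\mu_1|=|\mu_2|=1$, and $t=e^{-\pi\Lambda_s}$ and $r$ now refer to the splitter. The total phase of the diagonal factors in order $n$ is
\begin{equation}
\gamma_n=\frac1\ve\int_0^{2\pi}\Ev_n\,d\sigma+\text{P}\!\int_0^{2\pi}S_n\,d\sigma-\int_0^{2\pi}\mathcal A\,dq.
\end{equation}
The principal value arises because the intervals cut out around the poles are symmetric. Using it in place of the excised integral costs $O(\tau)$. The last term is the Zak phase \cite{zak}, which is common to all orders.

Each crossing block has unit determinant, so $\det\mathcal M=e^{-i(\gamma_0+\gamma_1+\gamma_{-1})}$. On the other hand, Eq.~(\ref{eq:M}) gives $\det\mathcal M=-\mu_1\mu_2e^{-3i\gamma_0}$. Comparing the two and using Eq.~(\ref{eq:identity}), we obtain
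\begin{gather}
-\mu_1\mu_2=e^{-i\Phi},\nonumber\\
\Phi=\gamma_1+\gamma_{-1}-2\gamma_0=\frac{2\pi\rho}{\ve}+\Phi_0,\label{eq:Phi}\\
\Phi_0=\text{P}\!\int_0^{2\pi}(S_1+S_{-1}-2S_0)\,d\sigma.\label{eq:Phi0}
\end{gather}
In physical units $2\pi\rho/\ve$ is the phase $\phi$ of Eq.~(\ref{eq:phi}). The band energy, the transverse momentum, the Zak phase and the phases of the reflection amplitudes have dropped out of it. The offset $\Phi_0$ does not depend on $\ve$.

After $N$ passages through the splitter, the amplitude in order $0$ equals, up to a phase, $a_N=e^{iN\gamma_0}(\mathcal M^N)_{00}$. An atom that stays in order $0$ acquires a factor $t$ per passage. An atom that leaves at one passage is back in order $1$ two passages later, and can then return. This excursion occupies three consecutive passages and has amplitude $-|r|^2\mu_1\mu_2=(1-t^2)e^{-i\Phi}$. It fits into three passages in one way and into four passages in two ways, so
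\begin{align}
a_3&=t^3+(1-t^2)e^{-i\Phi},\nonumber\\
a_4&=t^4+2t(1-t^2)e^{-i\Phi}.\label{eq:a4}
\end{align}

A run with $N$ splitter passages meets each other crossing at most $N+1$ times, and the errors of successive factors add. Provided that the run neither starts nor ends within $\tau$ of a crossing, the true probability of order $0$ therefore satisfies
\begin{equation}\label{eq:bound}
\bigl|P(\theta,p)-|a_N|^2\bigr|\le2(N+1)\zeta+C_N\ve^{1/8}.
\end{equation}
The lattice-dependent phases of the parasitic loops are of order $\ve^{-1}$, but they appear only inside this bounded error.

The two terms of $a_4$ have equal moduli when $t^3+2t^2=2$, that is, for $t=t_*=0.83928\ldots$ and $\Lambda_s\approx0.056$. Then
\begin{equation}\label{eq:ideal}
|a_4|^2=P_0\cos^2\frac\Phi2,\qquad P_0=4t_*^8=0.9847\ldots
\end{equation}
Three passages also give unit visibility, when $t^3+t^2=1$, with the smaller peak value $0.74$.

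\subsection{Interferometry of a cloud at finite angles}
Let the initial transverse momenta lie in $|p-p_0|<K/2$. Order $0$ is then detected by finding the final transverse momentum in the same interval. The evolution does not mix different $(\theta,p)$, and neither does this measurement. For any initial density matrix in the lowest band, $P$ is thus the average of $P(\theta,p)$ over the initial distribution of $\theta$ and $p$. The size and the coherence of the cloud play no role.

Given $\xi>0$, we use Sec.~\ref{sec:split} to choose profiles for which, at the design parameters, all idle couplings vanish, $t=t_*$ and $10\zeta<\xi/2$. We let the atoms evolve for four design Bloch periods.

Now let $V$, $\alpha$, $F$ and $p$ deviate from their design values by relative amounts at most $\delta$. At fixed physical grating amplitude, a change of $F$ also rescales the $f_j$ by $1+O(\delta)$. The Bloch functions and the positions and slopes of the crossings depend smoothly on these parameters. Hence $t$ changes by $O(\delta)$, and so does the principal value (\ref{eq:Phi0}). The same is true of $\zeta$, since $\sqrt\Lambda=|g|/\sqrt{|\beta|}$.

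An atom whose $\theta$ is farther than $C\delta+\tau$ from the design crossings passes the splitter exactly four times and satisfies the proviso of Eq.~(\ref{eq:bound}). If the density of $\theta$ is bounded, the other atoms make up a fraction $O(\delta+\tau)$. Equations~(\ref{eq:Phi}), (\ref{eq:bound}) and (\ref{eq:ideal}) then give
\begin{equation}\label{eq:cloud}
\Bigl|P-P_0\cos^2\frac{\phi+\Phi_0}{2}\Bigr|\le\frac\xi2+C(\delta+\ve^{1/8}).
\end{equation}
Here $\phi$ is evaluated at the actual $\alpha$ and $F$, and $\Phi_0$ at the design parameters. The constant $C$ depends on the design and on the density bound, but not on $\ve$ or $\delta$. Choosing $\delta$ and $\ve^{1/8}$ smaller than $\xi/(4C)$ proves Eq.~(\ref{eq:main}).

Equation~(\ref{eq:cloud}) contains no term of the form $\delta^j/\ve$. Terms of this kind restrict the tilt angle in Ref.~\cite{lg} and the lattice depth in two-band interferometers. Since $\partial_\alpha\phi=2\phi\cot\alpha$, the number of fringes in an interval of angles of length $\delta_\alpha$, inside the allowed range, is approximately
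\begin{equation}
\frac{2\rho\,\delta_\alpha\cot\alpha}{\ve}.
\end{equation}
The length $\delta_\alpha$ can be held fixed as $\ve\to0$. In the same way, a scan of $F$ over a relative range $\delta$ shows about $\rho\delta/\ve$ fringes.

\section{Conclusions}\label{sec:cc}
An experiment would expose the atoms to the lattice and the grating for about four Bloch periods and count the undiffracted fraction in time of flight. The fringe spacing gives $F$ through Eq.~(\ref{eq:phi}) in terms of $\hbar^2/m$, the lattice spacing and the transverse period of the grating. The exposure time, the transverse velocity and the lattice depth are needed only to an accuracy that does not become stricter as the force decreases. At mid-fringe of the pattern (\ref{eq:ideal}), the relative shot-noise error of $F$ with $\mathcal N$ atoms is close to $1/(\phi\sqrt{\mathcal N})$. This is $O(\ve/\sqrt{\mathcal N})$, compared with $O(\sqrt{\ve/\mathcal N})$ for the tunnel-barrier interferometer.

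The order $\ve^{-1}$ cannot be improved in a fixed number of periods, as the standard generator bound \cite{pang} shows. Restore physical units, and allow any additional potential, static or not, and any initial state, both independent of $F$. Let $\Pi$ be an output projector that commutes with $x$, as do position and transverse-momentum measurements. In the gauge where the force enters through the kinetic term, the derivative of the Hamiltonian with respect to $F$ is the elapsed time multiplied by the longitudinal velocity. If the root mean square of this velocity stays below $v$, Duhamel's formula gives $\|\partial_F\psi\|\le vT^2/(2\hbar)$ at time $T$. Since $\partial_FP=2\,\text{Re}\bra\psi(\Pi-\frac12)\ket{\partial_F\psi}$, we have for $T=NT_B$
\begin{equation}
F|\partial_FP|\le\frac{FvT^2}{2\hbar}=\frac{2\pi^2N^2}{\ve}\,\frac{\hbar v}{aU}.
\end{equation}
For atoms that remain in a fixed set of bands, $v$ is independent of $\ve$. A fixed relative range of forces then contains at most $O(\ve^{-1})$ fringes of fixed amplitude.

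To indicate the scales, take sodium atoms under gravity with $a=294.5\,$nm, so that $1/T_B\approx166\,$Hz. Suppose that the band is nearly sinusoidal, with $U/h=10\,$kHz and $\Delta>1.2U$. For $\chi=2\pi/3$ we have $A_1=A_2\approx0.87U$, so $\rho=1.5U$ satisfies Eq.~(\ref{eq:cond}). This gives $\alpha\approx39^\circ$, $\ve\approx0.017$ and $\phi\approx2\pi\times90$, with an exposure of $24\,$ms. Each resonance is met twice per period, so each harmonic needs two standing waves.

The light shift $\Phi_0$ does depend on the lattice. Its relative effect on the inferred force is $O(\ve)$. By Eq.~(\ref{eq:shift}) it is proportional to the square of the overall grating amplitude. Raising this amplitude leaves the idle couplings at zero and the minima of $|a_4|^2$ at $\Phi=\pi$ modulo $2\pi$. The shift can therefore be extrapolated away, within the errors of Eq.~(\ref{eq:bound}).

These results are asymptotic. We have not optimized the exponent $1/8$ or evaluated the constants, so the bounds do not certify the accuracy of the sodium example. The interferometer needs three or four Bloch periods, where that of Ref.~\cite{lg} needs one. We have also assumed that the lattice is one-dimensional, uniform across the cloud and constant during a run, and that interactions are negligible. In a two-dimensional lattice the integral in Eq.~(\ref{eq:identity}) would involve the transverse dispersion, and the Zak phase would differ between orders. Whether the same loop gives a useful probe of these quantities is left open.

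\end{document}
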